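\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\dH}{\operatorname{div}_{\mathrm H}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Compressible primitive equations with gravity]{Global existence and breakdown for the compressible primitive equations with gravity}
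\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The three-dimensional viscous compressible primitive equations with gravity are shown to have unique global solutions near every hydrostatic equilibrium, for every smooth pressure law with $P'>0$. For $P=\vr^\gamma$, smallness of the density perturbation in $H^{1,q}$ suffices if and only if $\gamma\in\{1,2\}$. For all other $\gamma$, the threshold for well-posedness in $H^{s,q}$ is $s=1+2/q$, and the density gradient can blow up in finite time from smooth data. For $\gamma=1$, global existence holds on an open set containing all planar data, of any size. For every $\gamma>1$, global existence for large data fails.
\end{abstract}
\maketitle

\section{Introduction}

Large-scale motions of the atmosphere and the ocean are nearly hydrostatic. Replacing the vertical momentum equation by the hydrostatic balance leads to the primitive equations, whose analysis was initiated by Lions, Temam and Wang \cite{LTW}. In the incompressible case, Cao and Titi \cite{CT} proved global strong well-posedness for large data. We ask how much of this survives compressibility and gravity.

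On $\Omega=\T^2\times(0,1)$, where $\T=\R/\mathbb Z$, the equations for the density $\vr>0$ and the velocity $u=(v,w)$ are
\begin{equation}\label{eq:cpe}
\left\{\begin{aligned}
\dt\vr+\operatorname{div}(\vr u)&=0,\\
\vr(\dt v+u\cdot\nabla v)-\mu\Delta v-\mu'\nH\dH v+\nH P(\vr)&=0,\\
\dz P(\vr)&=-g\vr .
\end{aligned}\right.
\end{equation}
The index $\mathrm H$ refers to the horizontal variable $x=(x_1,x_2)$. We assume $\mu>0$, $\nu:=\mu+\mu'>0$, $g\ge0$, and $P\in C^\infty(0,\infty)$ with $P'>0$. The boundary conditions are
\begin{equation}\label{eq:bc}
v|_{z=1}=0,\qquad \dz v|_{z=0}=0,\qquad w|_{z=0}=w|_{z=1}=0 .
\end{equation}

Liu and Titi constructed local strong solutions \cite{LT21} and, for $g=0$, global solutions close to incompressible flows \cite{LT20}. See \cite{Mu} for the low Mach number limit with gravity and \cite{W} for weak solutions. Our starting point is the work of Hieber, Iida, Roy and Z\"ochling \cite{HIRZ}. By a hydrostatic Lagrangian transformation they proved global well-posedness of \eqref{eq:cpe}, \eqref{eq:bc} for perturbations of an equilibrium that are small in $H^{1,q}\times B^{2-2/p}_{qp}$, $p,q>2$, provided that $P$ is linear or $g=0$. Z\"ochling \cite{Z1} then treated a heat-conducting ideal gas near equilibrium. Very recently, Hieber, Jiu, Ma and Z\"ochling \cite{HJMZ} obtained global solutions for large data in one horizontal dimension, for $P=\vr^\gamma$ and all $\gamma\ge1$, without gravity and with Neumann conditions on both walls.

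We extend the small-data theorem of \cite{HIRZ} to \emph{all} pressure laws in the presence of gravity, and we determine its limits. For $P=\vr^\gamma$ and $g>0$ the outcome is as follows.
\begin{itemize}
\item Small data in $H^{1,q}$ give global solutions if and only if $\gamma\in\{1,2\}$.
\item For all other $\gamma$, including $\gamma=7/5$, small data in $H^{s,q}$ give global solutions if $s>1+2/q$. If $s<1+2/q$, even a local solution need not exist. Moreover, $\nabla\vr$ can blow up from smooth data while $\vr$ stays uniformly close to the equilibrium.
\item All smooth planar data give global solutions if and only if $\gamma=1$. In that case the same is true for all nearby three-dimensional data.
\end{itemize}
So the analogue of the Cao--Titi theorem is false for every $\gamma>1$. For $\gamma=1$ and general large three-dimensional data the question remains open. We also do not treat the endpoint $s=1+2/q$.

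Let us describe the method. The mass $\xi$ of a vertical column solves a scalar conservation law whose flux depends on $v$. Gravity makes this flux nonlinear in $\xi$, unless $\vr/P'(\vr)$ is affine. The laws $\gamma=1,2$ were also singled out by Ba, Ersoy and Ngom \cite{BEN} in their study of entropy identities. For a nonlinear flux the characteristic speed is no smoother than $\xi$, so we use maximal regularity in Eulerian variables. Damping of $\nH\xi$ comes from a vertically weighted form of the effective flux and velocity of Hoff \cite{Hof} and Haspot \cite{Has}; a related unknown appears in \cite{Z2}. Non-existence uses the kinetic formulation \cite{LPT}. Blow-up follows from an integrated form of the Riccati argument of Lax \cite{Lax}, together with velocity estimates that persist up to the singular time. For large isothermal data we combine an $L^1$ version of the estimate of Kanel' \cite{Kan} with Kato's inequality up to the boundary \cite{BP}. Here the stratification is what lets the pressure dominate the stress at the no-slip wall.

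Section~\ref{sec:main} states the results. The linear theory is developed in Section~\ref{sec:lin} and applied to local and global existence in Sections~\ref{sec:loc} and~\ref{sec:glob}. Section~\ref{sec:blow} concerns ill-posedness and blow-up, and Section~\ref{sec:large} large data.

\section{Preliminaries and Main Results}\label{sec:main}

Write $\ol f=\int_0^1f\,dz$, $|f|_z=\|f(x,\cdot)\|_{L^2(0,1)}$ and $[f]=\sup_x|f|_z$. The norm of $L^k$ is $\|\cdot\|_k$, and $\|\cdot\|=\|\cdot\|_2$. Put $L=\mu\Delta+\mu'\nH\dH$ and let $\fa$ be the form associated with $-L$. Then $\fa(v,v)\ge\min\{\mu,\nu\}\|\nabla v\|^2$.

\subsection*{The reduced system}
Let $\phi(\vr)=\vr/P'(\vr)$ and $\mathfrak h'=1/\phi$. The hydrostatic balance says that $\mathfrak h(\vr)+gz$ is independent of $z$. We assume that positive profiles with this property exist on $[0,1]$, as they do for $P=\vr^\gamma$, $\gamma\ge1$. They form an increasing one-parameter family, which we parametrize by the \emph{column mass} $\xi=\ol\vr$. Thus
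\[
\vr=r(\xi,z),\qquad \mathfrak h(r(\xi,z))+gz=h(\xi),\qquad \xi\in I,
\]
with an open interval $I$ and smooth functions $r,h$. Differentiation gives $\ol{r_\xi}=1$ and
\begin{equation}\label{eq:rxx}
r_\xi=h'\phi(r),\qquad h'>0,\qquad r_{\xi\xi}=h'r_\xi\bigl(\phi'(r)-\ol{r_\xi\phi'(r)}\bigr).
\end{equation}
We call the system \emph{linearly degenerate} if $g=0$ or $\phi$ is affine. Then $r_{\xi\xi}\equiv0$. If $P=\vr^\gamma$ and $g>0$, this happens for $\gamma\in\{1,2\}$. For all other $\gamma$ we have $r_{\xi\xi}(\xi,\cdot)\not\equiv0$ for every $\xi\in I$.

The averaged continuity equation is $\dt\xi+\dH\ol{\vr v}=0$. Hence \eqref{eq:cpe}, \eqref{eq:bc} is equivalent to
\begin{equation}\label{eq:red}
\left\{\begin{aligned}
\dt\xi+a\cdot\nH\xi+S&=0,\\
\vr\,\dt v-Lv+N+\vr h'(\xi)\nH\xi&=0,
\end{aligned}\right.
\end{equation}
with the boundary conditions for $v$. Here $a=\ol{r_\xi v}$, $S=\ol{r\dH v}$, $N=\vr v\cdot\nH v+\vr w\,\dz v$, and
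\begin{equation}\label{eq:w}
\vr w=-\Psi\cdot\nH\xi+\int_0^z(r_\xi S-r\dH v)\,dz',\qquad \Psi=\Psi(\xi)v:=\int_0^zr_\xi(v-a)\,dz'.
\end{equation}
The mean $\xi_*=\int_{\T^2}\xi$ is conserved. The corresponding equilibrium is $\vr_*=r(\xi_*,\cdot)$. With $\Phi(\xi)=\int_{\xi_*}^\xi\Psi(k)\,dk$, formula \eqref{eq:w} takes the form
\begin{equation}\label{eq:wdiv}
\vr w=-\dH\Phi+\Theta,\qquad \Phi=\Phi(\xi)v,\qquad \Theta=\Theta(\xi)\dH v .
\end{equation}
The linear operators $\Phi(k),\Theta(k)\colon L^2(0,1)\to H^1_0(0,1)$ depend smoothly on $k\in I$, and $\Phi(\xi_*)=0$.

\subsection*{Function spaces}
Fix $p,q\in(2,\infty)$ and set
\[
Y=\{v\in H^{2,q}(\Omega;\R^2):v|_{z=1}=0,\ \dz v|_{z=0}=0\},\qquad X=(L^q,Y)_{1-1/p,p}.
\]
Thus $X\subset B^{2-2/p}_{qp}$ is the space of initial velocities used in \cite{HIRZ}. It embeds compactly into $H^{1,q}$.

Given $s\in[1,2]$, we measure solutions on two levels $j=0,1$. Let $p_0=p$ and $\Lambda_0=\mathrm{Id}$. Let $\Lambda_1=(1-\Delta_{\mathrm H})^{(s-1)/2}$, and fix $p_1\in(1,p/2)$ with $2-2/p_1<\min\{1-2/p,1/q\}$. Put
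\[
X_j=(L^q,Y)_{1-1/p_j,p_j},\qquad \E_j(T)=H^{1,p_j}(0,T;L^q)\cap L^{p_j}(0,T;Y)\cap L^\infty(0,T;X_j).
\]
The choice of $p_1$ ensures that $\Lambda_1X\subset B^{1-2/p}_{qp}\subset B^{2-2/p_1}_{qp_1}=X_1$.

An \emph{$H^{s,q}$-solution} on $[0,T]$ is a solution of \eqref{eq:red} for which $\xi$ takes values in a compact subset of $I$ and
\[
\xi\in L^\infty(0,T;H^{s,q}(\T^2))\cap W^{1,\infty}(0,T;L^q(\T^2)),\qquad \Lambda_jv\in\E_j(T),\quad j=0,1 .
\]
For $s=1$ these are the usual strong solutions. They satisfy $\dt\xi+a\cdot\nH\xi\in L^p(0,T;H^{1,q})$, which is the Eulerian form of the Lagrangian time regularity in \cite{HIRZ}; compare \cite{HJMZ}.

\medskip\noindent
\textbf{Assumption (A).} Either $1+2/q<s\le2$, or $s=1$ and the system is linearly degenerate. The data satisfy $\xi_0\in H^{s,q}(\T^2;I)$ and $v_0\in X$.

\begin{thm}[local well-posedness]\label{thm:loc}
Under (A), system \eqref{eq:red} has a unique $H^{s,q}$-solution on a maximal interval $[0,T^*)$. The time $T^*$ has a positive lower bound that depends on the data only through a bound for their norm and a compact subset of $I$ containing the range of $\xi_0$.
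\end{thm}

For $\eta>0$ define
\[
\cN_j(\zeta,v)=\|e^{\eta t}\Lambda_j\zeta\|_{(L^{p_j}\cap L^\infty)(\R_+;H^{1,q})}+\|e^{\eta t}\Lambda_jv\|_{\E_j(\infty)} .
\]

\begin{thm}[global well-posedness for every pressure law]\label{thm:glob}
Let $\xi_*\in I$ and let $s$ be as in (A). There are $\eps,\eta,C>0$, locally uniform in $\xi_*$, with the following property. Let the data satisfy (A) and $\int\xi_0=\xi_*$, and put
\[
\delta=\|\xi_0-\xi_*\|_{H^{1,q}}+\|v_0\|_X,\qquad K=\|\Lambda_1(\xi_0-\xi_*)\|_{H^{1,q}} .
\]
If $\delta(1+K)\le\eps$, then $T^*=\infty$, $\cN_0(\xi-\xi_*,v)\le C\delta$ and $\cN_1(\xi-\xi_*,v)\le C(K+\delta)$.
\end{thm}

\begin{rem}
For $s=1$ we have $K\le\delta$, so the hypothesis is just smallness of $\delta$. This covers the cases of \cite[Theorems~2.3 and~2.4(b)]{HIRZ}, and also $\gamma=2$ with gravity. The unknown in \cite{HIRZ} is $r(\xi,0)$, a smooth reparametrization of $\xi$. No additional regularity of $v_0$ is needed when $s>1$.
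\end{rem}

Data or solutions are \emph{planar} if they are independent of $x_2$ and $v_2=0$. We then write $x,v$ for $x_1,v_1$. By uniqueness and symmetry, planar data yield planar solutions.

\begin{thm}[ill-posedness and blow-up]\label{thm:blow}
Let $\xi_*\in I$ satisfy $r_{\xi\xi}(\xi_*,\cdot)\not\equiv0$. Let $\delta,T>0$.
\begin{enumerate}
\item[(a)] Let $1\le s<1+2/q$. There are data with $\int\xi_0=\xi_*$ and $\|\xi_0-\xi_*\|_{H^{s,q}}+\|v_0\|_X\le\delta$ for which no $H^{s,q}$-solution exists on any time interval.
\item[(b)] Let $1+2/q<s\le2$. There are planar $C^\infty$ data with $\int\xi_0=\xi_*$ and $\|\xi_0-\xi_*\|_{H^{1,q}}+\|v_0\|_X\le\delta$ such that $T^*<T$,
\[
\sup_{t<T^*}\bigl(\|\xi-\xi_*\|_\infty+\|v\|_{H^1}\bigr)\le\delta\qquad\text{and}\qquad\limsup_{t\to T^*}\|\nH\xi(t)\|_\infty=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}
By (b), the factor $1+K$ in Theorem~\ref{thm:glob} cannot be omitted. By (a), the extension of the local $H^{1,q}$ theory to all $\gamma\ge1$, announced without proof in \cite[Remark~2.6]{HIRZ}, fails for $\gamma\notin\{1,2\}$.
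\end{rem}

\begin{thm}[large data]\label{thm:large}
Let $g>0$ and $P=\vr^\gamma$.
\begin{enumerate}
\item[(a)] Let $\gamma=1$ and $s=1$. There is an open subset of $H^{1,q}(\T^2;(0,\infty))\times X$ that contains all planar data and on which $T^*=\infty$. These solutions converge exponentially to $(\xi_*,0)$ in $H^{1,q}\times X$.
\item[(b)] Let $\gamma>1$ and let $s$ be as in (A). There are planar $C^\infty$ data satisfying (A) with $T^*<\infty$.
\end{enumerate}
\end{thm}

\section{Linear Theory}\label{sec:lin}

In Sections~\ref{sec:lin}--\ref{sec:glob}, $s$ is as in (A). Let $\cA=H^{s,q}(\T^2)$ if $s>1$ and $\cA=H^{2,q}(\T^2)$ if $s=1$, so that $\cA\subset C^1$. On $\T^2$ we have
\begin{equation}\label{eq:prod}
\begin{aligned}
\|\Lambda_j(f_1f_2)\|_q&\le C\|f_1\|_{H^{1,q}}\|\Lambda_jf_2\|_q,\\
\|\Lambda_j(f_1f_2)\|_q&\le C\bigl(\|f_1\|_\infty\|\Lambda_jf_2\|_q+\|f_2\|_\infty\|\Lambda_jf_1\|_q\bigr),\\
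\|\Lambda_j(f\nH a)\|_q&\le C\|a\|_\cA\|\Lambda_jf\|_q .
\end{aligned}
\end{equation}
The first estimate follows by interpolation between $L^q$ and $H^{1,q}$. The second is the product rule of \cite{KP}, and it implies the third.

\begin{lem}\label{lem:lin}
Let $j\in\{0,1\}$ and $T<\infty$.
\begin{enumerate}
\item[(a)] Let $\rho\in C([0,T]\times\ol\Omega)$ be positive, with $\nH\rho$ bounded if $\Lambda_j\ne\mathrm{Id}$. The problem $\rho\dt v-Lv=f$, $v(0)=v_0$, with \eqref{eq:bc} for $v$, has a unique solution, and
\[
\|\Lambda_jv\|_{\E_j(t)}\le C\bigl(\|v_0\|_X+\|\Lambda_jf\|_{L^{p_j}(0,t;L^q)}\bigr),\qquad t\le T .
\]
The constant depends on $\rho$ only through its bounds and modulus of continuity. If $\rho=\rho(z)$ and $\|\Lambda_jv\|_{L^{p_j}(0,t;L^q)}$ is added on the right, then $C$ is independent of $T$.
\item[(b)] If $a\in L^1(0,T;C^1)$, the evolution operators of $\dt+a\cdot\nH$ are bounded for the norm $\|\Lambda_j\cdot\|_q$ by $C\exp(C\|\nH a\|_{L^1L^\infty})$.
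\end{enumerate}
\end{lem}

\begin{proof}
(a) A normally elliptic system with continuous coefficients has maximal $L^p$-$L^q$ regularity if the Lopatinskii--Shapiro condition holds. In the autonomous case this is true on $\R_+$ after a shift \cite{DHP03,DHP07}. At horizontal frequency $k$, the operator $-L$ splits into the scalar operators $\nu|k|^2-\mu\dz^2$ and $\mu|k|^2-\mu\dz^2$, each with a Dirichlet or Neumann condition. So these hypotheses hold, and the claim follows if $\Lambda_j=\mathrm{Id}$. Horizontal difference quotients give the case $s=2$, and complex interpolation gives $1<s<2$. If $\rho=\rho(z)$, then $\Lambda_j$ commutes with the equation.

(b) Composition with the flow of $a$ obeys this bound on $L^q$ and on $H^{1,q}$. Now interpolate.
\end{proof}

Let $c_*=h'(\xi_*)$ and $\Pi f=f-\int_{\T^2}f$. For a given field $a$ consider
\begin{equation}\label{eq:lin}
\dt\zeta+\Pi(a\cdot\nH\zeta)+\dH\ol{\vr_*v}=\Pi f_1,\qquad \vr_*\dt v-Lv+c_*\vr_*\nH\zeta=f_2,
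\end{equation}
with data $(\zeta_0,v_0)\in H^{s,q}\times X$, where $\int\zeta_0=0$.

\begin{prop}\label{prop:lin}
There are $\eta,\eps_1,C_1>0$ such that, if $\|a\|_{L^1(\R_+;\cA)}+\|a\|_{L^\infty(\R_+;H^{1,q})}\le\eps_1$, then \eqref{eq:lin} has a unique solution, and $\cN_j(\zeta,v)\le C_1D_j$ for $j=0,1$. Here
\[
D_j=\|\Lambda_j\zeta_0\|_{H^{1,q}}+\|v_0\|_X+\|e^{\eta t}\Lambda_j(f_1,f_2)\|_{L^{p_j}(\R_+;H^{1,q}\times L^q)} .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lin} and \eqref{eq:prod}, the map $v\mapsto\zeta\mapsto v$ defined by the two equations is a contraction on intervals of a fixed small length. This gives existence and uniqueness. We estimate on $[0,T]$, where $\cN_j$ is finite, with constants independent of $T$.

\emph{Step 1: decay in $L^2$.} Test the equations with $c_*\zeta$ and $v$. Test the second one also with $B=(1-z)\nH\Delta_{\mathrm H}^{-1}\zeta$, for which the pressure term equals $-c_*\ol{(1-z)\vr_*}\,\|\zeta\|^2$. We have $\|B\|_{H^1}\le C\|\zeta\|$ and $\|\dt B\|\le C(\|v\|+\|f_1-a\cdot\nH\zeta\|)$. Hence, for small $\theta,\eta>0$, the functional
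\[
\cE=\tfrac12\int\vr_*|v|^2+\tfrac{c_*}2\|\zeta\|^2-\theta\int\vr_*v\cdot B\simeq\|v\|^2+\|\zeta\|^2
\]
satisfies $\cE'+4\eta\cE\le C\cE^{1/2}(\|f_1\|+\|f_2\|+\|a\cdot\nH\zeta\|)$. Therefore
\begin{equation}\label{eq:low}
\|e^{\eta t}v\|_{(L^{p_j}\cap L^\infty)L^2}\le C(D_j+\eps_1\cN_j).
\end{equation}
The embeddings $Y\subset H^{1,q}$ and $X_j\subset L^q$ are compact, and so is the trace $v\mapsto\dz v|_{z=1}$ from $Y$ to $L^q$. By Ehrling's lemma and \eqref{eq:low}, the quantity
\[
R_j=\|e^{\eta t}\Lambda_jv\|_{L^{p_j}H^{1,q}\cap L^\infty L^q}+\|e^{\eta t}\Lambda_j\dz v|_{z=1}\|_{L^{p_j}L^q}
\]
satisfies $R_j\le\theta'\cN_j+C_{\theta'}(D_j+\eps_1\cN_j)$ for every $\theta'>0$.

\emph{Step 2: damping of $\nH\zeta$.} Put $\mathbb Q=\nH\Delta_{\mathrm H}^{-1}\dH$, $y=\mathbb Q\,\ol{\vr_*^2v}$, $Z=\nu\nH\zeta+y$ and $\lambda=c_*\ol{\vr_*^2}/\nu$. Multiply the second equation by $\vr_*$, average, and apply $\mathbb Q$. Adding $\nu\nH$ of the first equation gives
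\[
\dt Z+a\cdot\nH Z+\lambda Z=\lambda y+a\cdot\nH y-\nu(\nH a)^\top\nH\zeta+\mu\mathbb Q\,\ol{\vr_*\dz^2v}+\nu\nH f_1+\mathbb Q\,\ol{\vr_*f_2}.
\]
Here $\ol{\vr_*\dz^2v}=\vr_*(1)\dz v|_{z=1}-\ol{\vr_*'\dz v}$. We may assume $\eta<\lambda$. Apply Duhamel's formula, Lemma~\ref{lem:lin}(b) and \eqref{eq:prod}, estimating the third term on the right in $L^1$ in time and the others in $L^{p_j}$. This bounds the $\zeta$-part of $\cN_j$ by $C(D_j+\eps_1\cN_j+R_j)$. Lemma~\ref{lem:lin}(a), applied to $e^{\eta t}v$, then gives the same bound for the $v$-part. We conclude by choosing first $\theta'$ and then $\eps_1$ small.
\end{proof}

\section{Local well-posedness}\label{sec:loc}

\begin{lem}\label{lem:non}
Let $\xi=\xi_*+\zeta$ take values in a compact set $I_0\subset I$, let $v\in Y$, and let $\|\xi\|_{H^{1,q}}+\|v\|_{H^{1,q}}\le R$. Then, with $C=C(I_0,R)$,
\begin{align*}
\|a\|_{H^{1,q}}\le C\|v\|_{H^{1,q}},\qquad \|a\|_\cA&\le C\|v\|_Y(1+\|\Lambda_1\nH\xi\|_q),\\
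\|\Lambda_j(S-\dH\ol{\vr_*v})\|_{H^{1,q}}&\le C\bigl(\|\zeta\|_{H^{1,q}}\|\Lambda_jv\|_Y+\|\Lambda_j\zeta\|_{H^{1,q}}\|v\|_Y\bigr),\\
\|\Lambda_jN\|_q&\le C\|v\|_Y\bigl(\|\Lambda_j\nH\xi\|_q+\|\Lambda_j\nH v\|_q\bigr).
\end{align*}
Moreover, with $C=C(I_0)$,
\begin{equation}\label{eq:N}
\|N\|_q\le C\|\dz v\|_{L^q_zL^\infty_x}\bigl([v]\,\|\nH\xi\|_q+\|\nH v\|_q\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $\nH a=\ol{r_\xi\nH v}+\ol{r_{\xi\xi}v}\otimes\nH\xi$, and the last term vanishes if $s=1$. Also
\[
\nH(S-\dH\ol{\vr_*v})=\ol{(r-\vr_*)\nH\dH v}+\ol{r_\xi\dH v}\,\nH\xi .
\]
Apply the first estimate in \eqref{eq:prod} for each $z$. In the same way \eqref{eq:w} gives
\[
\sup_z\|\Lambda_j(\vr w)\|_{L^q(\T^2)}\le C(\|\Lambda_j\nH\xi\|_q+\|\Lambda_j\nH v\|_q).
\]
Since $\|v\|_{L^\infty_zH^{1,q}_x}+\|\dz v\|_{L^q_zH^{1,q}_x}\le C\|v\|_Y$, the bound for $\Lambda_jN$ follows. For \eqref{eq:N} use H\"older's inequality, $|\Psi|\le C[v]$ and $\|v\|_\infty\le\|\dz v\|_{L^q_zL^\infty_x}$.
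\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
\emph{Existence.} Let $\mathcal K$ consist of the pairs $(\xi,v)$ on $[0,\tau]$ with the given initial values and
\[
\|\xi\|_{L^\infty H^{s,q}}+\|v\|_{\E_0(\tau)}+\|\Lambda_1v\|_{\E_1(\tau)}\le R_1,\qquad\|\dt\xi\|_{L^\infty L^q}\le R_2 .
\]
This set is convex and compact in $C([0,\tau];L^q\times L^q)$. As $\tau\to0$, interpolation shows that $\xi-\xi_0\to0$ in $L^\infty$, and also in $L^\infty H^{1,q}$ if $s>1$, uniformly on $\mathcal K$. Map $(\xi,v)$ to the solution, with the same data, of
\[
\dt\hat\xi+a\cdot\nH\hat\xi=-S,\qquad\vr_0\dt\hat v-L\hat v=(\vr_0-\vr)\dt v-N-\nH P(\vr)=:f .
\]
By Lemma~\ref{lem:non}, $\|a\|_{L^1\cA}+\|S\|_{L^1H^{s,q}}\to0$ as $\tau\to0$. Also $\|\Lambda_jf\|_{L^{p_j}L^q}\to0$. For the term $N$ this follows from $p_1<p/2$ if $j=1$. If $j=0$, it follows from \eqref{eq:N} and
\begin{equation}\label{eq:GN}
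\|\dz v\|_{L^q_zL^\infty_x}\le C\|v\|_{H^{1,q}}^{1-2/q}\|v\|_Y^{2/q}.
\end{equation}
Apply Lemma~\ref{lem:lin} to $\hat\xi$, $\nH\hat\xi$ and $\hat v$. Choosing $R_1$, $R_2$ and $\tau$ in this order, we obtain a self-map of $\mathcal K$.

If $(\xi_n,v_n)$ converges in $\mathcal K$, then $\xi_n$ converges uniformly and $v_n$ converges in $C([0,\tau];H^{1,q})$. Each term of the equations contains at most one factor that converges only weakly. So every limit point of the images solves the limiting linear problem, whose solution is unique. The map is thus continuous, and Schauder's theorem gives a solution.

\emph{Uniqueness.} Let $(\xi_i,v_i)$, $i=1,2$, be solutions, and denote differences by a tilde. The function $b=1+\sum_i(\|v_i\|_Y+\|\dt v_i\|_q)$ lies in $L^2(0,T)$. We use
\begin{equation}\label{eq:aniso}
\bigl\|f\,|\tilde v|_z\bigr\|\le C\|f\|_{L^q(\T^2)}\|\tilde v\|_{H^1},\qquad[\nabla v_2]\le Cb,\qquad\sup_z|v|\le|\dz v|_z .
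\end{equation}
We have $\dt\tilde\xi+a_1\cdot\nH\tilde\xi=-\tilde a\cdot\nH\xi_2-\tilde S$. If $s=1$, then $|\tilde a|\le C|\tilde v|_z$. If $s>1$, there is an additional term $C|\tilde\xi|$, but $\nH\xi_2$ is bounded. In both cases
\[
\ddt\|\tilde\xi\|^2\le Cb\|\tilde\xi\|^2+C\|\tilde\xi\|\|\tilde v\|_{H^1}.
\]
The continuity equation for $\vr_1$ and \eqref{eq:wdiv} give
\begin{align*}
\tfrac12\ddt\int\vr_1|\tilde v|^2+\fa(\tilde v,\tilde v)={}&-\int\bigl(\tilde\vr\,\dt v_2+\widetilde{\vr v}\cdot\nH v_2+\tilde\Theta\,\dz v_2\bigr)\cdot\tilde v\\
&-\int\tilde\Phi\cdot\nH(\dz v_2\cdot\tilde v)+\int\widetilde{P(\vr)}\dH\tilde v .
\end{align*}
Here $|\tilde\Phi|\le C(|\tilde\xi|+|\tilde v|_z)$ and $|\tilde\Theta|\le C(|\nabla\tilde v|_z+|\tilde\xi||\nabla v_2|_z)$. By \eqref{eq:aniso}, the right-hand side is at most $Cb(\|\tilde\xi\|+\|\tilde v\|)\|\tilde v\|_{H^1}$. Gronwall's lemma completes the proof.
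\end{proof}

\begin{lem}\label{lem:dep}
Let $s=1$ and $T<T^*(\xi_0,v_0)$. If $(\xi_{0,n},v_{0,n})\to(\xi_0,v_0)$ in $H^{1,q}\times X$, then for large $n$ the solutions exist on $[0,T]$, and they converge in $H^{1,q}\times X$, uniformly in time.
\end{lem}

\begin{proof}
It suffices to prove this on $[0,\tau]$, with $\tau$ depending only on bounds for the limit solution on $[0,T]$, and to iterate. By the preceding proof the solutions are bounded on $[0,\tau]$. By compactness and uniqueness, $\xi_n\to\xi$ uniformly and $v_n\to v$ in $C([0,\tau];H^{1,q})$. Hence $a_n\to a$ in $L^1C^1$.

Let $D=\limsup\|\xi_n-\xi\|_{L^\infty H^{1,q}}$. Lemma~\ref{lem:lin}(a) with $\rho=\vr$, together with \eqref{eq:w} and \eqref{eq:GN}, gives $\limsup\|v_n-v\|_{\E_0(\tau)}\le CD$. The flows of $a_n$ converge in $C^1$. So the solution of $\dt f+a_n\cdot\nH f=-S$, $f(0)=\xi_0$, tends to $\xi$ in $L^\infty H^{1,q}$. Comparing it with $\xi_n$, we get
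\[
D\le C\limsup\|S_n-S\|_{L^1H^{1,q}}\le C\tau^{1-1/p}D .
\]
Thus $D=0$ for small $\tau$.
\end{proof}

\begin{lem}\label{lem:cont}
Consider a maximal planar solution. Suppose that on $[0,T^*)$ the function $\xi$ stays in a compact subset of $I$, that $\|v\|_{H^1}+\|\xi_x\|_q$ is bounded, and, if $s>1$, that $\|\xi_x\|_\infty$ is bounded. Then $T^*=\infty$, and for every $\theta>0$
\begin{equation}\label{eq:sub}
\|N\|_q\le\theta\|v\|_Y+C_\theta\|v\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=(q-2)/(2q-2)<1/2$. For planar $v$ we have $[v]\le C\|v\|_{H^1}$ and
\[
\|v\|_{H^{1,q}}\le C\|v\|_{H^1}^{1-\alpha}\|v\|_Y^\alpha,\qquad\|v_z\|_{L^q_zL^\infty_x}\le C\|v\|_{H^{1,q}}^{1-1/q}\|v\|_Y^{1/q}\le C\|v\|_{H^1}^{1/2}\|v\|_Y^{1/2}.
\]
So \eqref{eq:N} implies \eqref{eq:sub}. Suppose that $T^*<\infty$. Since $\xi_t\in L^\infty L^2$, the density is uniformly continuous. Lemma~\ref{lem:lin}(a) with $\rho=\vr$ and \eqref{eq:sub} give $v\in\E_0(T^*)$.

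The function $n=\xi_x$ satisfies
\begin{equation}\label{eq:n}
n_t+(an)_x=-bn-\ol{rv_{xx}},\qquad a_x=\kappa n+b,\qquad\kappa=\ol{r_{\xi\xi}v},\qquad b=\ol{r_\xi v_x}.
\end{equation}
If $s>1$, then $\|\Lambda_1(n^2)\|_q\le C\|\Lambda_1n\|_q$ by \eqref{eq:prod}. Lemmas~\ref{lem:lin} and~\ref{lem:non} now yield
\[
\|\Lambda_1n(t)\|_q^{p_1}+\|\Lambda_1v\|_{\E_1(t)}^{p_1}\le C+C\int_0^t(1+\|v\|_Y)^{p_1}\|\Lambda_1n\|_q^{p_1},
\]
and Gronwall's lemma applies. In either case $(\xi,v)$ is bounded in $H^{s,q}\times X$. This contradicts Theorem~\ref{thm:loc}.
\end{proof}

\section{Global in time existence}\label{sec:glob}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Let $\mathcal K$ consist of the pairs $(\zeta,v)$ on $\R_+$ with $\int\zeta=0$ and
\[
\cN_0\le2C_1\delta,\qquad\cN_1\le2C_1(K+\delta),\qquad\|\dt\zeta\|_{L^\infty L^q}\le1 .
\]
For such a pair put $\xi=\xi_*+\zeta$, $a=\ol{r_\xi v}$ and
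\[
f_1=\dH\ol{\vr_*v}-S,\qquad f_2=(\vr_*-\vr)\dt v-N+\bigl(c_*\vr_*-\vr h'(\xi)\bigr)\nH\zeta .
\]
Map the pair to the solution of \eqref{eq:lin} with data $(\xi_0-\xi_*,v_0)$.

Because of the exponential weight, $\|v\|_{L^k(\R_+;Y)}\le C\cN_0$ for $1\le k\le p$. Hence Lemma~\ref{lem:non} gives
\[
\|a\|_{L^1\cA}+\|a\|_{L^\infty H^{1,q}}\le C\cN_0(1+\cN_1)\le C\eps .
\]
Together with \eqref{eq:prod} it also gives
\[
\|e^{\eta t}\Lambda_j(f_1,f_2)\|_{L^{p_j}(H^{1,q}\times L^q)}\le C\cN_0(\cN_0+\cN_j).
\]
For the term $\|v\|_Y\|\Lambda_j\nH v\|_q$ we used $X\subset H^{1,q}$ if $j=0$. If $j=1$, we bounded it by $C\|v\|_Y^2$ and used $2p_1<p$.

For small $\eps$, Proposition~\ref{prop:lin} shows that the image satisfies the first two bounds defining $\mathcal K$. The first equation in \eqref{eq:lin} gives the third. The set $\mathcal K$ is convex and compact for locally uniform convergence in $L^q\times L^q$, and the map is continuous by the argument in the proof of Theorem~\ref{thm:loc}. The Schauder--Tychonoff theorem provides a fixed point. Since $a\cdot\nH\xi+S=\dH\ol{\vr v}$ has mean zero, $\Pi$ can be dropped. So the fixed point solves \eqref{eq:red}. All constants above are locally uniform in $\xi_*$.
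\end{proof}

\section{Ill-posedness and blow-up}\label{sec:blow}

Assume that $r_{\xi\xi}(\xi_*,\cdot)\not\equiv0$. The eigenfunctions of
\[
-\mu V_0''=\lambda\vr_*V_0,\qquad V_0'(0)=V_0(1)=0,
\]
are complete in $L^2(0,1)$. We can therefore fix one with $\kappa_0:=\ol{r_{\xi\xi}(\xi_*,\cdot)V_0}>0$, scaled so that $v_0=V_0e_1$ has norm at most $\delta/2$ in $X$ and in $H^1$. This is the initial velocity in both parts of Theorem~\ref{thm:blow}.

\begin{proof}[Proof of Theorem~\ref{thm:blow}(a)]
Let $\alpha_0=1+2/q-s\in(0,1)$, and choose $\alpha<\alpha_0$ with $\alpha(2-1/p_1)>\alpha_0$. With a radial cut-off $\chi$ equal to $1$ near $0$, put
\[
\xi_0=\xi_*-\eps\chi(x)\,x_1|x|^{-\alpha}.
\]
Then $\xi_0\in H^{s,q}$, and the data are as small as required if $\eps>0$ is small. Suppose that an $H^{s,q}$-solution exists.

For $k\in I$ let $J(t,x,k)=\ol{r(k,\cdot)v(t,x,\cdot)}$. The field $F=(J_k,-\dH J)$ is divergence free in $(x,k)$. By the first equation in \eqref{eq:red} and the chain rule, $f=\mathbf 1_{\{k<\xi(t,x)\}}$ is a weak solution of
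\[
\dt f+\operatorname{div}_{x,k}(Ff)=0 .
\]
The function $J_{kk}$ is continuous, with $J_{kk}(0,0,\xi_*)=\kappa_0e_1$. Locally uniformly in $k$, the $C^1_x$ norm of $J_k$ is integrable in time. Since $H^{s,q}\subset C^{1-\alpha_0}$, the $C^{1-\alpha_0}_x$ norm of $\dH J$ belongs to $L^{p_1}$ in time.

By Carath\'eodory's theorem, $F$ has an integral curve $(x_0(t),k_0(t))$ starting at $(0,\xi_*)$. For $\ell\to0$ put $\ell'=\eps\ell^{1-\alpha}$, $\tau=\ell/(\kappa_0\ell')$ and
\[
f_\ell(t,y,\theta)=f\bigl(\tau t,\,x_0(\tau t)+\ell y,\,k_0(\tau t)+\ell'\theta\bigr),\qquad 0\le t\le2 .
\]
Then $f_\ell$ solves the same equation with the field
\[
F_\ell=\Bigl(\frac\tau\ell\bigl(J_k(x,k)-J_k(x_0,k_0)\bigr),\ -\frac\tau{\ell'}\bigl(\dH J(x,k)-\dH J(x_0,k_0)\bigr)\Bigr),
\]
evaluated at time $\tau t$, $x=x_0+\ell y$ and $k=k_0+\ell'\theta$.

Split each difference into an increment in $k$ and an increment in $x$, and measure them in $L^1(0,2;L^\infty_{\rm loc})$. The increment of $J_k$ in $k$ contributes $\theta e_1+o(1)$. The increments of $J_k$ in $x$ and of $\dH J$ in $k$ contribute $O(\int_0^{2\tau}\|v\|_Y)=o(1)$. The increment of $\dH J$ in $x$ contributes
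\[
O\bigl(\ell^{1-\alpha_0}\tau^{1-1/p_1}/\ell'\bigr)=O\bigl(\ell^{\alpha(2-1/p_1)-\alpha_0}\bigr)=o(1).
\]
So a weak-$*$ limit $f_*$ of $f_\ell$ solves $\dt f_*+\theta\partial_{y_1}f_*=0$ with initial value $f_0=\mathbf 1_{\{\theta<-y_1|y|^{-\alpha}\}}$. Hence $f_*(t,y,\theta)=f_0(y-t\theta e_1,\theta)$. This function equals $1$ near $(1,0,\frac12)$ and $0$ near $(1,0,-\frac12)$. But $f_*$ is non-increasing in $\theta$, as is every $f_\ell$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}(b)]
Fix an odd function $0\ne\psi\in C_c^\infty(-\frac12,\frac12)$ and $\alpha\in(0,1/q)$. Take $\xi_0=\xi_*+\ell^{1-\alpha}\psi(x/\ell)$ and let $\eps=\|\xi_0'\|$. As $\ell\to0$,
\begin{equation}\label{eq:data}
\|\xi_0-\xi_*\|_{H^{1,q}}\to0,\qquad\eps\to0,\qquad\|\xi_0'\|_1=C\ell^\alpha\eps^2 .
\end{equation}
Put $V=e^{-\lambda t}V_0$, $U=v-V$, $\zeta=\xi-\xi_*$, $n=\xi_x$ and $y=\|n\|$. We may decrease $T$. We shall choose small numbers $\theta$, $T$ and $\ell$, in this order, and no constant depends on $T$ or $\ell$. Suppose that $t_1<\min\{T,T^*\}$ and
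\begin{equation}\label{eq:boot}
\sup_{[0,t_1]}\bigl(\|\zeta\|_\infty+\|U\|_{H^1}\bigr)\le\theta,\qquad\int_0^{t_1}y^{3/2}\le\eps^{3/2}.
\end{equation}

\emph{Step 1: velocity estimates.} Let $e=\|U\|_{H^1}+\|\zeta\|$, $d=\|U_t\|+\|\nabla U_z\|$ and $M=1+[U_z]$. The boundary conditions give
\[
[U]\le Ce,\qquad\|U\|_\infty\le[U_z],\qquad[U_z]^2+\|U_z|_{z=1}\|^2\le Ced .
\]
The functions in \eqref{eq:wdiv} satisfy
\begin{gather*}
|\Phi|+|\Phi_z|_z\le C|\zeta|,\qquad|\Phi_x|+|\Phi_{xz}|_z+|\zeta_t|\le C(|n|+|U_x|_z),\\
|\Theta|\le C|U_x|_z,\qquad|\Phi_t|\le C\bigl(|\zeta_t|+|\zeta|+\theta|U_t|_z\bigr).
\end{gather*}
With $\pi=P(\vr)-P(\vr_*)$, the equation for $U$ is
\begin{equation}\label{eq:U}
\vr U_t-LU=\Phi_xv_z-\pi_x+R,\qquad R=-\Theta v_z-\vr vU_x-(\vr-\vr_*)V_t,
\end{equation}
and $\|R\|\le CeM$. Test \eqref{eq:U} with $-U_{zz}$. Since $\Phi$ vanishes on both walls,
\[
\fa(U_z,U_z)=\int(\vr U_t-R)U_{zz}+\tfrac12\int\Phi_{xz}U_z^2+\int(\Phi_xV_z-\pi_x)_zU_z+\int_\T\pi_xU_z\big|_{z=1}.
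\]
Consequently
\begin{equation}\label{eq:Uzz}
\|\nabla U_z\|^2\le C(\|U_t\|^2+\mathcal R),\qquad\mathcal R:=eMd+(y+e)eM+y(ed)^{1/2}.
\end{equation}

Next write $\Phi_xv_z-\pi_x=f_x-\Phi U_{xz}$, where $f=\Phi v_z-\pi$. Test \eqref{eq:U} with $U_t$ and integrate by parts in $x$, $t$ and $z$:
\begin{align*}
\int\vr U_t^2+\ddt\Bigl(\tfrac12\fa(U,U)+\int fU_x\Bigr)={}&\int(\Phi_tv_z+\Phi V_{zt}-\pi_t)U_x\\
&+\int(R-2\Phi U_{xz}-\Phi_zU_x)U_t .
\end{align*}
These integrations by parts are justified by smoothing $U$ with $\Phi$ and $\pi$ fixed. As $\sup_z|U_x|\le|U_{xz}|_z$, the right-hand side is at most $C(\theta d^2+\mathcal R)$. Also $\ddt\|\zeta\|^2\le C\mathcal R$. So far the constants are independent of $\theta$. Young's inequality and $e\le1$ give
\[
\mathcal R\le\theta d^2+C_\theta(e^2+y^{4/3}e^{2/3}).
\]
Fix $C_0$ large and $\theta$ small. Then $\cE=\frac12\fa(U,U)+\int fU_x+C_0\|\zeta\|^2$ is equivalent to $e^2$. Adding a small multiple of \eqref{eq:Uzz}, we obtain
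\[
\cE'+cd^2\le C(\cE+y^{4/3}\cE^{1/3}).
\]
Now $\cE(0)\le C\eps^2$, and $\int_0^{t_1}y^{4/3}\le\eps^{4/3}$ by \eqref{eq:boot}. Hence
\begin{equation}\label{eq:e}
\sup_{[0,t_1]}e^2+\int_0^{t_1}d^2\le C\eps^2 .
\end{equation}
In particular $M$ is bounded in $L^4(0,t_1)$. By \eqref{eq:U}, $G:=\|U_{xx}\|\le C(d+(y+e)M)$. H\"older's inequality with exponents $\frac32$, $4$ and $12$ yields
\begin{equation}\label{eq:G}
\int_0^{t_1}G\le C\eps T^{1/12}.
\end{equation}

\emph{Step 2: the density gradient stays concentrated.} In \eqref{eq:n} we have $\kappa=\kappa_0e^{-\lambda t}+O(\theta)$, so $c\le\kappa\le C$ if $\theta$ was chosen small. Moreover $\|b\|_\infty+\|\ol{rv_{xx}}\|\le CG$. For $\beta\in C^1(\R)$, equation \eqref{eq:n} gives
\begin{equation}\label{eq:ren}
\ddt\int\beta(n)=\int(\beta-n\beta')(\kappa n+b)-\int\beta'\,(bn+\ol{rv_{xx}}).
\end{equation}
Let $n_\pm=\max\{\pm n,0\}$ and $y_\pm=\|n_\pm\|$. Taking $\beta=n_\pm^2$, we find
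\begin{equation}\label{eq:ypm}
(y_+^2)'\le CG(y_+^2+y_+),\qquad(y_-^2)'\ge c\int n_-^3-CG(y_-^2+y_-).
\end{equation}
The ratio $y_-(0)/\eps>0$ depends only on $\psi$. So \eqref{eq:G} implies, for small $T$, that $y_+\le2\eps$ and $y_-\ge c\eps$.

Next take $\beta(n)=\sqrt{T^{-2}+n^2}-T^{-1}$. This function satisfies
\[
0\le n\beta'-\beta\le\beta,\qquad|n|(n\beta'-\beta)\le\beta/T,\qquad\beta'^2\le2T\beta,\qquad n^2=\beta^2+2\beta/T .
\]
For $\cH=T^{-1}\int\beta(n)$, identity \eqref{eq:ren} gives $\cH'\le C(T^{-1}+G)\cH+CG\cH^{1/2}$. By \eqref{eq:data}, $\cH(0)\le T^{-1}\|\xi_0'\|_1\le\eps^2T^{1/6}$ for small $\ell$. With \eqref{eq:G} we conclude that
\begin{equation}\label{eq:H}
\cH\le C\eps^2T^{1/6},\qquad\|\zeta\|_\infty\le\|n\|_1\le T\cH+(2\cH)^{1/2}\le C\eps .
\end{equation}

\emph{Step 3: the Riccati inequality.} By the Cauchy--Schwarz inequality and $\beta\le|n|$,
\[
y_-^2\le2\cH+(T\cH)^{1/2}\Bigl(\int n_-^3\Bigr)^{1/2}.
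\]
For small $T$ we have $2\cH\le y_-^2/2$, and therefore $\int n_-^3\ge cT^{-7/6}\eps^{-2}y_-^4$. By \eqref{eq:ypm}, the function $W=y_-/\eps\ge c$ satisfies
\[
W'\ge cT^{-7/6}W^3-CG(W+\eps^{-1}).
\]
Divide by $W^{3/2}$ and integrate, using \eqref{eq:G}. This gives
\begin{equation}\label{eq:W}
ct_1\le\int_0^{t_1}W^{3/2}\le CT^{7/6}.
\end{equation}
Hence $\int_0^{t_1}y^{3/2}\le CT\eps^{3/2}$. Together with \eqref{eq:e} and \eqref{eq:H}, this improves both bounds in \eqref{eq:boot} by a factor $2$ if $T$ and $\ell$ are small. By continuity, \eqref{eq:boot} holds for all $t_1<\min\{T,T^*\}$. Then \eqref{eq:W} shows that $T^*\le CT^{7/6}<T$.

The asserted uniform bound follows from \eqref{eq:e} and \eqref{eq:H} for small $\ell$. By Lemma~\ref{lem:cont}, $\|\xi_x\|_\infty$ must be unbounded as $t\to T^*$.
\end{proof}

\section{Large data}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
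Here $\vr=\xi m(z)$, where $m=ge^{-gz}/(1-e^{-g})$. We shall use that
\begin{equation}\label{eq:m}
m(1)<1=\ol m\le\ol{m^2}.
\end{equation}
Consider first a planar solution. Then $a=\ol{mv}$, $\Psi_z=m(v-a)$ and $\vr w=-(\xi\Psi)_x$. Put $D=\|\nabla v\|$, $\omega=v_z$ and $\omega_1=\omega|_{z=1}$. Constants may depend on the data, but not on time. The energy identity gives
\begin{equation}\label{eq:en}
\int\vr v^2+\int\xi|\log\xi|+\int_0^tD^2\le C .
\end{equation}

\emph{Step 1: bounds for the density.} Define
\[
\hat v=\ol{m^2v},\qquad Z=\nu\xi_x/\xi+\xi\hat v,\qquad A=\ol{m^2}+\ol{\Psi_z^2}.
\]
Multiply the momentum equation by $m$ and average. We use $(\xi_x/\xi)_t+(a\xi_x/\xi)_x=-a_{xx}$ and
\[
-\ol{m\Psi v_z}=\ol{(m\Psi)_z(v-a)}=\ol{\Psi_z^2}-g\ol{\Psi\Psi_z}=\ol{\Psi_z^2}.
\]
The result is
\begin{equation}\label{eq:Z}
Z_t+(aZ)_x+A\xi_x=\mu m(1)\omega_1+R,
\end{equation}
where $R=\mu g\ol{m\omega}-\xi\,\ol{\Psi_z(mv_x+\Psi_{xz}-g\Psi_x)}$. Note that $|R|+\xi|A_x|\le C(|\omega|_z+\xi|v|_z|v_x|_z)$.

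The wall stress $\omega_1$ is controlled by Kato's inequality. For $\varphi\in C^\infty(\T)$ and $\eps>0$, integration by parts with a smoothed sign function gives
\[
\int\sgn(v+\eps\varphi)L(v+\eps\varphi)\le\mu\int_\T\sgn(\varphi)\,\omega_1 .
\]
Let $\eps\to0$, using that $Lv=0$ almost everywhere on $\{v=0\}$, and then let $\varphi\to-\omega_1$. This gives $\int\sgn(v)Lv\le-\mu\|\omega_1\|_1$, whence
\begin{equation}\label{eq:kato}
\ddt\int\vr|v|+\mu\|\omega_1\|_1\le\|\xi_x\|_1 .
\end{equation}

Set $\cF=\|Z\|_1+m(1)\int\vr|v|$, $Q=\int A|\xi_x|$ and $B=\|\xi A\|_\infty\ge\xi_*$. From $\nu\xi_x=\xi Z-\xi^2\hat v$ we get $\xi_x\sgn Z\ge|\xi_x|-2\xi^2|\hat v|/\nu$. So \eqref{eq:Z}, \eqref{eq:kato} and $A\ge1$ imply
\[
\cF'+(1-m(1))\,Q\le\frac2\nu\int A\xi^2|\hat v|+\|R\|_1 .
\]
By \eqref{eq:en}, $\int\xi A\le C$ and $\|R\|_1+\|\xi A_x\|_1\le CB^{1/2}D$. Since $B\le\int\xi A+\|(\xi A)_x\|_1$, it follows that $B\le2Q+C(1+D^2)$. For $k>1$, \eqref{eq:en} also gives
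\[
\int A\xi^2|\hat v|\le B\int_{\{\xi>k\}}\xi|\hat v|+k\|\hat v\|_\infty\int\xi A\le CB(\log k)^{-1/2}+CkD .
\]
Take $k$ large and use \eqref{eq:m}. With $c=(1-m(1))/2$ we obtain, for every $\theta>0$,
\[
\cF'+cQ\le\theta+C_\theta D^2 .
\]
Choose $\theta=c\xi_*/2$. If $Q\ge\xi_*/2$, then $\cF'\le CD^2$. If $Q<\xi_*/2$, then $\xi\ge\xi_*/2$ and $\cF\le C$. Hence $\cF$ is bounded, and so is $\|(\log\xi)_x\|_1$. Since $\xi$ has mean $\xi_*$,
\begin{equation}\label{eq:bv}
C^{-1}\le\xi\le C,\qquad\|\xi_x\|_1\le C .
\end{equation}

\emph{Step 2: $L^2$ bounds for $\omega$ and $\xi_x$.} For $k\in\{2,q\}$ let $y_k=(\int\xi|Z/\xi|^k)^{1/k}$. Insert $\nu\xi_x=\xi Z-\xi^2\hat v$ into \eqref{eq:Z}. Then \eqref{eq:bv} gives
\begin{equation}\label{eq:yk}
y_k'+cy_k\le C\bigl(\|A\hat v\|_k+\|\omega_1\|_k+\|R\|_k\bigr),\qquad\|\xi_x\|_k\le C(y_k+\|\hat v\|_k).
\end{equation}
We now have $\|v\|\le C\min\{1,D\}$ and $[v]^2\le CD$, so that $\|A\hat v\|+\|R\|\le C(D+D^2)$. Moreover $[\omega]^2+\|\omega_1\|^2\le C\|\omega\|\|\nabla\omega\|$.

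Testing the momentum equation with $-m^{-1}(m\omega)_z$ yields
\[
\tfrac12\ddt\int\vr\omega^2+\fa(\omega,\omega)=m(1)\int_\T\xi_x\omega_1+g\int(\mu\omega\omega_z-\nu v_x\omega_x)-\int\vr(v_x+w_z)\omega^2 .
\]
Here $\vr(v_x+w_z)=\xi ma_x-\xi_x(\Psi_z+g\Psi)-g\xi\Psi_x$. By \eqref{eq:bv}, the last integral is at most $C(D\|\omega\|[\omega]+\|v\|_\infty[\omega]^2)$ in modulus. Since $\|v\|_\infty^2\le2[v][\omega]$ and $\|\omega\|\le D$,
\[
\|v\|_\infty[\omega]^2\le CD^{1/4}\|\omega\|^{5/4}\|\nabla\omega\|^{5/4}\le\theta\|\nabla\omega\|^2+C_\theta D^2\|\omega\|^2 .
\]
Adding \eqref{eq:yk} for $k=2$, multiplied by $y_2$, and using Young's inequality, we arrive at
\[
\ddt\Bigl(\int\vr\omega^2+y_2^2\Bigr)+c\bigl(\|\nabla\omega\|^2+y_2^2\bigr)\le CD^2\bigl(1+\|\omega\|^2+y_2^2\bigr).
\]
By \eqref{eq:en} and Gronwall's lemma, $\|\xi_x\|\in(L^2\cap L^\infty)(0,T^*)$ and $[\omega]\in L^2(0,T^*)$.

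\emph{Step 3: global existence and decay.} We have $\|N\|\le C(D+[v]\|\xi_x\|)[\omega]\le CD[\omega]$. Testing with $v_t$ and using $\|v\|_{H^2}\le C\|Lv\|$ gives
\[
\ddt\fa(v,v)+c\|v\|_{H^2}^2\le C\bigl([\omega]^2D^2+\|\xi_x\|^2\bigr).
\]
Thus $v\in L^\infty(0,T^*;H^1)\cap L^2(0,T^*;H^2)$. For $k=q$, the right-hand side of the first inequality in \eqref{eq:yk} is then at most $C\|v\|_{H^2}$. So $y_q$ and $\|\xi_x\|_q$ belong to $(L^2\cap L^\infty)(0,T^*)$, and Lemma~\ref{lem:cont} gives $T^*=\infty$.

The same two differential inequalities show that $D\to0$ and $y_q\to0$. Hence $\xi\to\xi_*$ in $H^{1,q}$. Apply Lemma~\ref{lem:lin}(a) with $\rho=\vr_*$, starting from a large time. The term $(\vr_*-\vr)v_t$ can be absorbed, and $N$ is handled by \eqref{eq:sub}. Since $\|v\|_{H^1}$ and $\|\xi_x\|_q$ lie in $L^p(\R_+)$, we get $v\in\E_0(\infty)$. In particular $v(t)\to0$ in $X$.

\emph{Step 4: three-dimensional perturbations.} Choose a time $T$ at which the planar solution satisfies the hypothesis of Theorem~\ref{thm:glob} with $\eps/2$ in place of $\eps$. By Lemma~\ref{lem:dep}, all solutions with sufficiently close data exist on $[0,T]$ and satisfy that hypothesis at time $T$, relative to their own mean. Theorem~\ref{thm:glob} completes the proof.
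\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
For $\gamma\ne2$ the claim follows from Theorem~\ref{thm:blow}(b) and \eqref{eq:rxx}. Let $\gamma=2$. We show that the density cannot remain positive at the upper wall. In this case
\[
I=(g/4,\infty),\qquad\vr=\xi-\tfrac g4+\tfrac g2(1-z),\qquad\tfrac g2(1-z)\le\vr\le2\xi .
\]
Let $\varphi=1+\cos2\pi x$, and take $\xi_0=g/4+\eps$ and $v_0=-(1-z^2)\varphi'$ with $0<\eps\le1$. All constants below are independent of $\eps$.

The energy identity bounds $\int\vr v^2+\|\xi\|^2+\int_0^tD^2$, where $D=\|\nabla v\|$. By Hardy's inequality,
\[
\|v\|^2\le\|(1-z)v\|\,\|v/(1-z)\|\le CD,\qquad\text{so that}\qquad[v]\le C\|v\|^{1/2}D^{1/2}\le CD^{3/4}.
\]
Furthermore $\vr w=-\Gamma_x$, where $\Gamma=\int_0^z\vr v\,dz'-z\,\ol{\vr v}$ satisfies $|\Gamma|\le C\xi[v]$.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1-\theta]$ and $\chi(1)=0$. Put $\psi=\varphi'(x)\chi(z)$. Then
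\[
\Bigl|\ddt\int\vr v\psi\Bigr|=\Bigl|\int(\vr v^2+\vr^2)\psi_x+\int\Gamma(v\psi_z)_x-\fa(v,\psi)\Bigr|\le C_\theta(1+D^{7/4}).
\]
The function $J(t)=\int\vr v\varphi'$ differs from $\int\vr v\psi$ by at most $C\theta^{1/2}$. Therefore
\[
|J(t)-J(0)|\le C\theta^{1/2}+C_\theta t^{1/8},\qquad t<\min\{1,T^*\}.
\]
Since $J(0)\le-2c$ for some $c>0$, there is $t_0>0$, independent of $\eps$, such that $J(t)\le-c$ for $t<\min\{t_0,T^*\}$. For these $t$ the continuity equation gives
\[
0<\int\varphi\,(\xi-g/4)=\eps+\int_0^tJ\le\eps-ct .
\]
Hence $T^*\le\eps/c$ whenever $\eps<ct_0$.
\end{proof}

\end{document}
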